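\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pp}{\mathcal P}

\begin{document}

\title[Tame-wild dichotomy]{The tame-wild dichotomy for infinite dimensional comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tame-wild dichotomy for coalgebras over an algebraically closed field concerns finite dimensional comodules. We extend it, for every coalgebra, to all comodules with finite dimensional socle. Over a tame coalgebra these comodules are artinian. Among the infinite dimensional indecomposable ones, only finitely many have a socle series with prescribed dimension vectors, and only countably many have a prescribed socle. Over uncountable fields we obtain a dichotomy for all quasifinite comodules. We also answer Iovanov's questions on Simson's fc-tame/fc-wild dichotomy: a coalgebra is fc-tame exactly when it is tame and Hom-computable, every fc-wild coalgebra is wild, and the converse of the last statement fails unless exactness is weakened to left exactness.
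\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Drozd's theorem \cite{Dr1} divides the finite dimensional algebras over an algebraically closed field $\KK$ into two classes. Over a tame algebra, the indecomposable modules of each dimension lie in finitely many one-parameter families. The module category of a wild algebra contains a copy of that of every other finite dimensional algebra. Simson conjectured that the same division holds for the finite dimensional comodules over any coalgebra, and so for the finite dimensional modules over any algebra. He proved this for Hom-computable coalgebras \cite{Si1,Si2}, and Iovanov proved it in general \cite[Theorem 2.9]{Io}.

When the coalgebra is infinite dimensional, the finite dimensional comodules are only a part of what one wants to classify. Already the injective hulls of the simple comodules may be infinite dimensional. Dually, over a complete algebra such as $\KK[[x,y]]/(xy)$ one studies all finitely generated modules. Simson's own approach goes through the finitely copresented comodules, for which he defined the notions fc-tame and fc-wild (recalled in Section \ref{s.fc}). The following is left open in \cite[Questions 6.4--6.7]{Io}.

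\begin{question}\label{q.fc}
Is every coalgebra either fc-tame or fc-wild? Are these properties equivalent to tame and wild, respectively?
\end{question}

Outside the Hom-computable case, finitely generated modules have been classified over particular infinite dimensional algebras, such as nodal algebras \cite{Dr2}, string algebras \cite{CB2} and complete gentle algebras \cite{BT}. The tame complete local algebras were studied in \cite{Ri1}.

\vspace{.2cm}

Our main result, Theorem \ref{t.main}, extends the dichotomy to all \emph{socle-finite} comodules, that is, comodules with finite dimensional socle, with no hypothesis on the coalgebra $C$. This class contains the finite dimensional, the artinian and the finitely copresented comodules. The role of the dimension vector is played by the \emph{Loewy vector} $(\dv\soc^nM)_{n\geq1}$, where $\soc^nM$ is the $n$-th term of the socle series. We prove that exactly one of the following holds.
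\begin{itemize}
\item All socle-finite comodules are artinian, and for each Loewy vector all but finitely many of the indecomposable ones lie in finitely many one-parameter families.
\item The modules over the $3$-Kronecker algebra embed, by a left exact functor, into the socle-finite comodules.
\end{itemize}
The first case occurs precisely when $C$ is tame. The infinite dimensional indecomposables then need no parameter at all: there are finitely many for each Loewy vector and countably many for each socle. Dually, this is a dichotomy for the modules with finite dimensional top over an arbitrary pseudocompact algebra.

Theorem \ref{t.qf} goes on to quasifinite comodules, whose socle may be infinite dimensional. A block of a tame coalgebra has at most $2^{\aleph_0}$ infinite dimensional quasifinite indecomposables, however large $\KK$ is. If $\KK$ is uncountable, the category of quasifinite comodules is wild only when $C$ is. Some finiteness condition is needed here, since the category of all Kronecker modules is wild \cite{Ri2}. In Section \ref{s.fc} we answer Question \ref{q.fc}. It has a negative answer as stated, and Theorem \ref{t.main} is the statement that takes its place.

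The proof has two parts. In Section \ref{s.fin} we deduce finiteness properties of a tame coalgebra from counts of parameters. In Section \ref{s.main} we use Crawley-Boevey's theorem on homogeneous tubes to show that almost every summand of a finite dimensional truncation of a comodule splits off from the whole comodule. Hence the truncations of infinite dimensional indecomposables cannot move in families. Section \ref{s.fin} then allows us to recover a comodule from one truncation and discrete data.

\subsection*{Conventions}

Coalgebras are over $\KK$ and are assumed basic, which is no restriction up to Morita--Takeuchi equivalence. Comodules are left comodules, and $E(i)$ is the injective hull of the simple comodule $S(i)$. For a subcoalgebra $H$, let $M_H$ be the largest $H$-subcomodule of $M$. We call $M$ \emph{quasifinite} if $M_H$ is finite dimensional whenever $H$ is, and \emph{finitely copresented} if it is the kernel of a map between socle-finite injectives. The coalgebra is \emph{Hom-computable} if all spaces $\Hom(E(i),E(j))$ are finite dimensional.

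A \emph{one-parameter family} consists of the comodules $L\otimes_{\KK[t]}\KK_\lambda$, $\lambda\in\KK$, where $\KK_\lambda=\KK[t]/(t-\lambda)$ and $L$ is a $C$-$\KK[t]$-bicomodule which is free of finite rank over $\KK[t]$. The coalgebra $C$ is \emph{tame} if all but finitely many indecomposables of each dimension vector lie in finitely many one-parameter families. An \emph{embedding} is a $\KK$-linear functor which preserves indecomposability and sends non-isomorphic objects to non-isomorphic objects. Let $\Gamma_3$ be the path algebra of the quiver with two vertices and three parallel arrows. Then $C$ is \emph{wild} if there is an exact embedding of $\md\Gamma_3$ into the finite dimensional comodules.

We often pass to the pseudocompact algebra $R=C^*$, with radical $J$, and we call $R$ tame when $C$ is. Duality identifies comodules with pseudocompact left $R$-modules, which we simply call modules. Submodules and ideals are closed, and a product such as $IM$ means its closure. We have $E(i)^*=Re_i$ for orthogonal primitive idempotents $e_i$, and a \emph{finite idempotent} is a finite sum of distinct $e_i$. The operation $M\mapsto M_H$ becomes $M\mapsto M/IM$ with $I=H^\perp$, and $\soc^n$ becomes $M\mapsto M/J^nM$. Socle-finite, artinian and finitely copresented comodules correspond to modules with finite top, noetherian modules and cokernels of maps between finite sums of $Re_i$'s.

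We use freely Nakayama's lemma and the standard consequences of linear compactness. Sums and images of closed subspaces are closed. A downward directed family of closed subspaces with zero intersection has a member inside any open subspace. A directed inverse limit of non-empty finite dimensional affine spaces is non-empty. We also use the following three facts.

\smallskip
\textbf{(F1)} \cite[Lemmas 2.3, 2.8, Theorems 2.9, 4.6]{Io} A coalgebra is tame or wild, and not both. It is tame if and only if all its finite dimensional subcoalgebras are. If $R$ is tame, then so is $eRe$ for each finite idempotent $e$. By duality, $R$ is tame if and only if $R^{\rm op}$ is.

\smallskip
\textbf{(F2)} \cite[Theorem D]{CB1} Over a tame finite dimensional algebra $A$, all but finitely many indecomposables $X$ of each dimension satisfy $\tau_AX\cong X$, where $\tau_A$ is the Auslander--Reiten translation.

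\smallskip
\textbf{(F3)} Let $(M_v)_{v\in V}$ be an algebraic family of $d$-dimensional modules over a finite dimensional algebra, in which each isomorphism class occupies a subset of $V$ of dimension at most $m$. If each $M_v$ is isomorphic to a member of one of finitely many families with bases of dimension at most $k$, then $\dim V\leq k+m$. Indeed, isomorphism is a constructible relation, and one counts dimensions. Over a tame algebra we may take $k=d$, and $k=1$ if all the $M_v$ are indecomposable.

\section{Finiteness properties of tame coalgebras}\label{s.fin}

We begin with a version of an argument of Jans (see \cite[Section 3.1]{Bo}).

\begin{lemma}\label{l.top}
Let $R$ be tame, let $P=Re_i$, and let $\mm$ be the radical of $D=e_iRe_i$. For every $R$-$D$-subbimodule $B$ of $P$, the top $B/(JB+B\mm)$ has dimension at most $4$. Consequently $P$ satisfies the ascending chain condition on subbimodules, and $\dim J^nP/J^{n+1}P\leq4$ for all $n$.
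\end{lemma}
\begin{proof}
Suppose that the top has a quotient $W=B/B''$ of dimension $5$. Then $B\neq P$, so $B\subseteq JP$. Choose an open ideal $I$ with $IP\subseteq JP$ and $IP\cap B\subseteq B''$. The finite dimensional bimodule $Q=P/(IP+B'')$ contains $W$ in $JQ$. As a left module, $W$ is semisimple; let $m_j$ be the multiplicities of the simple modules in it.

For even $a$, consider the submodules $V\subseteq W^a$ with multiplicities $m_ja/2$. They form a variety of dimension $\sum_j m_j^2a^2/4\geq5a^2/4$. An isomorphism $Q^a/V\cong Q^a/V'$ lifts to an automorphism of the projective cover $P^a$, that is, to an element of $GL_a(D)$. This element acts on $W^a$ through $GL_a(\KK)$ and carries $V$ to $V'$. By (F3), $5a^2/4\leq a\dim Q+a^2$, which is false for large $a$.

Given an ascending chain of subbimodules, some member maps onto the top of the closure of the union. It equals that closure by Nakayama's lemma. The last assertion holds because $J^nP\mm\subseteq J^{n+1}P$.
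\end{proof}

In particular the $J^nP$ form a basis of open submodules of $P$. The same statements hold for the right modules $e_iR$.

\subsection*{Finitely many simple modules}

In this subsection $\Lambda$ is a tame pseudocompact algebra with a finite number $q$ of simple modules, and $J$ is its radical. By Lemma \ref{l.top}, the ideals of $\Lambda$ satisfy the ascending chain condition, each of them is generated by at most $4q$ elements, and $\dim\Lambda/J^n\leq4qn$. Let $\Pp$ be the set of prime ideals $\pp$ such that $\Lambda/\pp$ is free of finite rank over a central subalgebra $\KK[[z]]$, with $z$ in the radical.

The next lemma is modelled on the theory of affine algebras of linear growth \cite{SSW}.

\begin{lemma}\label{l.prime}
Let $N\subseteq J$ be an ideal such that $N/N^2$ is finite dimensional. If $N$ is not nilpotent, then $N\not\subseteq\pp$ for some $\pp\in\Pp$.
\end{lemma}
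\begin{proof}
Choose $m$ with $J^mN+NJ^m\subseteq N^2$. Each $N^k/N^{k+1}$ is a non-zero bimodule over $\Lambda/J^m$ with at most $4q$ generators, so its dimension is bounded by a constant $c$. It is spanned by the words of length $k$ in a fixed ordered basis of $N/N^2$. Call a word reduced if its class is not a linear combination of the classes of lexicographically smaller words of the same length. The reduced words of length $k$ form a basis, and factors of reduced words are reduced. By K\"onig's lemma there is an infinite word all of whose factors are reduced. It has at most $c$ factors of each length, so it is eventually periodic by the Morse--Hedlund theorem \cite{MH}. A period gives $d\geq1$ and $y\in N^d$ with $y^k\notin N^{kd+1}$ for all $k\geq1$.

For $i\geq1$ put
$$F_i=\{x\in N\mid y^kx\in N^{kd+i}\text{ for some }k\geq0\}.$$
These right ideals form a decreasing chain with $F_1=N$ and $F_i\supseteq N^i$. For $x\in N$ we have $x\in F_i$ if and only if $yx\in F_{i+d}$. Also $y^k\notin F_{kd+1}$. Thus $\bigoplus_iF_i/F_{i+1}$ is a non-zero torsion-free graded $\KK[y]$-module, and so it is free. Its rank is finite because $\dim N/F_{i+1}\leq ci$. Hence $L=N/\bigcap_iF_i$ is a free left $\KK[[y]]$-module of finite rank. It is also a right $\Lambda$-module, on which $y$ is not nilpotent.

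Choose a composition factor $V$ of the $\KK((y))$-$\Lambda$-bimodule $\KK((y))\otimes_{\KK[[y]]}L$ on which the right action of $y$ is not nilpotent. Let $\pp$ be its annihilator in $\Lambda$. Then $y\notin\pp$, and $\Lambda/\pp$ is a prime ring which embeds in a matrix ring over a field. A non-zero ideal of a prime PI ring contains a non-zero central element \cite{Ro}. So the radical of $\Lambda/\pp$ contains such an element $z$, and $z$ acts bijectively on $V$.

Let $L'\subseteq V$ be the $\KK[[y]]$-lattice induced by $L$. Then $L'/L'z$ is finite dimensional, so $L'$ is free of finite rank over $\KK[[z]]$. Since $\Lambda/\pp$ acts faithfully and $\KK[[z]]$-linearly on $L'$, we get $\pp\in\Pp$.
\end{proof}

\begin{proposition}\label{p.order}
There is a central element $z\in J$ such that $\Lambda$ is a finitely generated $\KK[[z]]$-module and $\Lambda[z^{-1}]$ is semisimple (possibly zero).
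\end{proposition}
\begin{proof}
\emph{Step 1: $\Pp$ is finite.} Let $\pp_1,\dots,\pp_s\in\Pp$ be distinct, with central elements $z_i$. The algebra $(\Lambda/\pp_i)[z_i^{-1}]$ is prime and finite dimensional over a field, hence simple. So every non-zero ideal of $\Lambda/\pp_i$ contains a power of $z_i$ and has finite codimension. It follows that the $\pp_i$ are incomparable, and that $\bigcap_{j\neq i}\pp_j\not\subseteq\pp_i$. Hence the image of $\Lambda$ in $\prod_i\Lambda/\pp_i$ contains $\prod_iz_i^c(\Lambda/\pp_i)$ for some $c\geq1$, and it has finite codimension $\kappa$. As $J$ is not nilpotent modulo any $\pp_i$, we get
$$4qn\geq\dim\Lambda/J^n\geq sn-\kappa$$
for all $n$. Thus $s\leq4q$.

Now let the $\pp_i$ be all the members of $\Pp$, and put
$$A_0=\Lambda/\textstyle\bigcap_i\pp_i,\qquad N=J\cap\bigcap_i\pp_i,\qquad A=\Lambda/N.$$
The element $z=(z_i^c)_i$ is central in $A_0$, the algebra $A_0$ is free of finite rank over $\KK[[z]]$, and $A_0[z^{-1}]$ is semisimple. We have $A=A_0\times A_1$, where $A_1$ is a product of copies of $\KK$. We regard $z$ as the element $(z,0)$ of $A$.

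\smallskip
\emph{Step 2: $N/N^2$ is finite dimensional.} Suppose it is not. We adapt the idea behind the wildness of submodule categories over $\KK[z]/(z^n)$; compare \cite{RS}. Factor out an ideal between $N^2$ and $N$ which is maximal among those of infinite codimension in $N$. So we may assume that $N^2=0$, that $N$ is infinite dimensional, and that every non-zero ideal inside $N$ has finite codimension in $N$.

If $zN=Nz=0$, then $N$ is a finitely generated bimodule over $A/zA$, hence finite dimensional. So by symmetry we may assume $zN\neq0$. Then $N/zN$ is finite dimensional. Moreover $z$ is injective on $N$, since otherwise $zN$ would be finite dimensional as well. Thus $N$ is a free left $\KK[[z]]$-module of finite rank. Choose $e=e_i$ such that $L=Ne$ has rank $r\geq1$. Put $P=\Lambda e$, so that $P/L=Ae$.

For $a\geq1$ let $Y_j=(L/z^{2j}L)\otimes\KK^a$, where $1\leq j\leq5$, and let $Y=\bigoplus_jY_j$. A tuple $\varphi=(\varphi_j:\KK^{2a}\to\KK^a)_{j=1}^5$ is a representation of the quiver with one source and five sinks. It defines a $\Lambda$-linear map
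$$\tilde\varphi:L^{2a}=L\otimes\KK^{2a}\to Y,\qquad l\otimes v\mapsto(z^jl\otimes\varphi_j(v))_j.$$
Let $M_\varphi$ be the pushout of $L^{2a}\subseteq P^{2a}$ along $\tilde\varphi$. It is an extension of $(Ae)^{2a}$ by $Y$. Choose $m$, independent of $a$, with $J^mP\cap L\subseteq z^{10}L$. Then $J^mY=0$ and $J^mM_\varphi\cap Y=0$, so we may view $Y$ inside $M_\varphi/J^mM_\varphi$.

We claim that there is $m'\geq m$, independent of $a$, such that any isomorphism $M_\varphi/J^{m'}M_\varphi\to M_\psi/J^{m'}M_\psi$ induces an isomorphism
$$\theta:M_\varphi/J^mM_\varphi\to M_\psi/J^mM_\psi\quad\text{with}\quad\theta(Y)=Y.$$
If $e$ belongs to $A_1$, then $Ae$ is simple and $eY=0$. So $Y=(1-e)M_\varphi$, and $m'=m$ works. Otherwise $Ae$ is torsion-free, and we choose $m'\geq m$ with $J^{m'}Ae\subseteq z^{2m}Ae$. An element of $Ae/J^{m'}Ae$ killed by $J^m$ then lies in the image of $z^mAe\subseteq J^mAe$. As $J^mY=0$, the given isomorphism maps $Y$ into the image of $Y+J^mM_\psi$. This proves the claim.

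Let $\beta$ be the restriction of $\theta$ to $Y$. The automorphism of $(Ae/J^mAe)^{2a}$ induced by $\theta$ lifts to an automorphism $\alpha$ of $P^{2a}$. For $x\in P^{2a}$ we have $\theta(\bar x)-\overline{\alpha(x)}\in Y$. Multiplying by elements of $N$, which kill $Y$, we obtain
$$\beta\tilde\varphi=\tilde\psi\alpha\quad\text{on}\quad NP^{2a}=L^{2a}.$$
Both $\tilde\varphi$ and $\tilde\psi$ take values in $B=\bigoplus_jz^jY_j$. For $j\neq k$, a $\KK[[z]]$-linear map $Y_j\to Y_k$ sends $z^jY_j$ into $z^{k+1}Y_k$. This is clear if $j>k$, and if $j<k$ the image of the map lies in $z^{2k-2j}Y_k$. So $\beta$ preserves $B$ and acts diagonally on $B/zB=\bigoplus_j(L/zL)\otimes\KK^a$. Reducing the last displayed equation modulo $zB$ gives $\varphi^{\oplus r}\cong\psi^{\oplus r}$. By Krull--Schmidt, $\varphi\cong\psi$.

The modules $M_\varphi/J^{m'}M_\varphi$ thus form an algebraic family with base of dimension $10a^2$, in which isomorphism classes have dimension at most $4a^2+5a^2$. The dimension of the modules is a constant multiple of $a$. This contradicts (F3) for large $a$.

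\smallskip
\emph{Step 3.} By Step 2 and Lemma \ref{l.prime}, $N$ is nilpotent, and therefore finite dimensional. Lift $z$ to $x\in J$, and choose $k$ with $N\cap J^k=0$. All commutators with $x^k$ lie in $N\cap J^k$. So $x^k$ is central, and it has the required properties.
\end{proof}

\subsection*{Arbitrary tame coalgebras}

\begin{theorem}\label{t.art}
Over a tame coalgebra every socle-finite comodule is artinian, and hence finitely copresented.
\end{theorem}
\begin{proof}
It suffices to show that $P=Re_i$ is noetherian. Take $z\in D=e_iRe_i$ as in Proposition \ref{p.order}. By Lemma \ref{l.top}, the kernels of the powers of $z$, acting on $P$ from the right, stabilize at a subbimodule $T$. A power of $\mm$ kills $T$, and every left submodule of $T\mm^k/T\mm^{k+1}$ is a subbimodule. Hence $T$ is a noetherian left module. On $Q=P/T$ the element $z$ is injective.

We claim that $Q/Qz$ is finite dimensional. Suppose it is not, and put $Q_k=J^kQ$. Then $Q_k+Qz\neq Q_{k+1}+Qz$ for all $k$. Let $B$ be an open subbimodule of $Q$. Then $B'=JB+B\mm$ is open too, and multiplication by $z$ is a homeomorphism $Q\to Qz$. So $Q_k\cap Qz\subseteq B'z$ for some $k$. Put $B_1=Q_k+Bz$. We have
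$$B_1':=JB_1+B_1\mm=Q_{k+1}+B'z,\qquad B_1'\cap Qz=B'z.$$
Thus $B/B'\cong Bz/B'z$ embeds in $B_1/B_1'$, and the cokernel maps onto $(Q_k+Qz)/(Q_{k+1}+Qz)\neq0$. So the top of the open subbimodule $B_1$ is larger than that of $B$. Repeating this contradicts Lemma \ref{l.top}.

It follows that $Q$ is free of finite rank over $\KK[[z]]$, so $e_jQ=0$ for all but finitely many $j$. For a suitable finite idempotent $e$, then, $Q=eQ$ is a quotient of $eRe_i$. This is a noetherian $eRe$-module by Proposition \ref{p.order}. Hence $Q$ is noetherian, and so is $P$.
\end{proof}

\section{The dichotomy for infinite dimensional comodules}\label{s.main}

\subsection*{Truncations}

The first part of the next lemma extends (F2) to tame coalgebras. We refer to \cite{ARS} for almost split sequences.

\begin{lemma}\label{l.split}
Let $R$ be tame, let $I$ be an open ideal, and let $d\geq1$. All but finitely many indecomposable $R/I$-modules $X$ of dimension $d$ have the following properties.
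\begin{itemize}
\item[(i)] $\tau_{R/I'}X\cong X$ for all sufficiently small open ideals $I'$.
\item[(ii)] If $M$ is the dual of a quasifinite comodule and $X$ is a direct summand of $M/IM$, then $X$ is a direct summand of $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the finite set of indices $i$ with $e_i\notin I$. By Lemma \ref{l.top}, the modules $Re_i/JIe_i$ with $i\in\Sigma$ are finite dimensional. Let $\Sigma'$ be the finite set indexing their composition factors. By Lemma \ref{l.top} and its right-hand version, there is an open ideal $I_1\subseteq I$ with
$$I_1e_i\subseteq JIe_i\quad(i\in\Sigma),\qquad e_jI_1\subseteq e_jIJ\quad(j\in\Sigma').$$
By (F2), all but finitely many $X$ are non-projective over $R/I$ and satisfy $\tau_{R/I_1}X\cong X$. We prove (i) and (ii) for such an $X$. Let $I'\subseteq I_1$ be an open ideal and put $A=R/I'$.

Take a minimal projective presentation $P_1\to P_0\to X$ over $R$, and let $\Omega$ be the kernel of $P_0\to X$. Then $J\Omega\supseteq JIP_0\supseteq I'P_0$. Hence $P_1$ is a finite sum of modules $Re_j$ with $j\in\Sigma'$, and the presentation remains minimal modulo $I'$. Let $T$ be the cokernel of $\Hom_R(P_0,R)\to\Hom_R(P_1,R)$. Then $\tau_AX=(T/TI')^*$. Since $I$ kills $\tau_{R/I_1}X$, we have $TI\subseteq TI_1\subseteq TIJ$. Thus $TI=0$, and $\tau_AX=T^*\cong X$. This is (i).

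Let $0\to\tau_AX\to Y\to X\to0$ be the almost split sequence over $A$. The projective cover of $X$ over $R/I$ does not split, so it factors through $Y$. Then $Y$ is the sum of its image and $\tau_AX$, and therefore $IY=0$.

Now let $\pi:M/IM\to X$ be a split epimorphism. If the composite $M/I'M\to X$ did not split, it would factor through $Y$. Since $IY=0$, so would $\pi$, and $Y\to X$ would split. Hence the sections of $M/I'M\to X$ form a non-empty finite dimensional affine space for each $I'\subseteq I_1$. An element of the inverse limit of these spaces is a section of $M\to X$.
\end{proof}

\begin{corollary}\label{c.finite}
Let $R$ be tame and let $I$ be an open ideal. In each dimension, only finitely many modules are of the form $M/IM$, where $M$ is the dual of an indecomposable quasifinite comodule and $IM\neq0$.
\end{corollary}
\begin{proof}
No indecomposable summand of $M/IM$ is a summand of $M$. So each is one of the exceptions in Lemma \ref{l.split}.
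\end{proof}

\subsection*{Recovering a module from a truncation}

Let $R$ be tame and let $M$ have finite top. By Theorem \ref{t.art}, $M$ has a minimal projective presentation $f:P_1\to P_0$ with $P_0,P_1$ of finite top. Let $e=e(M)$ be the sum of the $e_i$ such that $Re_i$ occurs in $P_0\oplus P_1$. For each finite idempotent $e$ we fix $z\in\Lambda=eRe$ as in Proposition \ref{p.order}. For a quotient $M'$ of $P_0$ we put $r_e(M')=\dim_{\KK((z))}eM'[z^{-1}]$. The following is a statement in the spirit of Maranda's theorem on lattices \cite{Ma}.

\begin{lemma}\label{l.det}
There is $n=n(M)\geq1$ such that every module $M'$ with $M'/J^nM'\cong M/J^nM$ satisfies one of the following.
\begin{itemize}
\item[(i)] $M'$ is a quotient of $M$.
\item[(ii)] $r_e(M')<r_e(M)$, and $\dim e(M'/J^kM')<\dim e(M/J^kM)$ for all large $k$.
\end{itemize}
\end{lemma}
\begin{proof}
We identify $\Hom_R(P_i,P_j)$ with $\Hom_\Lambda(eP_i,eP_j)$. These are finitely generated $\KK[[z]]$-modules; let $z^c$ kill their torsion. Since $\Lambda[z^{-1}]$ is semisimple, there are $h:P_0\to P_1$ and $b\geq0$ with $fhf=z^bf$. Put $\ell=2b+c+1$, and choose $n\geq1$ with
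$$\Hom(P_1,J^nP_0)\subseteq z^\ell\Hom(P_1,P_0).$$

The map $P_0\to M/J^nM\cong M'/J^nM'$ lifts to an epimorphism $\pi:P_0\to M'$. The image of $\pi f$ lies in $\pi(J^nP_0)$. As $P_1$ is projective, $\pi g=0$ for some $g=f+z^\ell\varepsilon$. So $M'$ is a quotient of $\coker g$. The map $u=1+z^{\ell-b}\varepsilon h$ is an automorphism of $P_0$, and $ghf=z^buf$. Hence $g'=u^{-1}g$ satisfies
$$g'hf=z^bf,\qquad g'=f+z^{\ell-b}\varepsilon'$$
for some $\varepsilon'$. In particular $\im f\subseteq\im g'$ over $\Lambda[z^{-1}]$.

Suppose that these images are equal. Then $fhg'=z^bg'$ over $\Lambda[z^{-1}]$. The automorphism $v=1+z^{\ell-2b}h\varepsilon'$ of $P_1$ satisfies $z^bfv=fhg'$. So $g'-fv$ is torsion. It is also divisible by $z^c$, and hence it is zero. Thus $\coker g\cong M$, and (i) holds.

Otherwise $eM'[z^{-1}]$ is a proper quotient of the semisimple module $eM[z^{-1}]$, so $r_e(M')<r_e(M)$. There are then a finitely generated infinite dimensional $\Lambda$-module $L$ and a map $eM\to eM'\oplus L$ which becomes bijective on inverting $z$. Its cokernel has finite dimension $\kappa$. Put $I_k=eJ^ke$. Since $M$ and $M'$ are generated by $eM$ and $eM'$, reduction modulo $I_k$ gives
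$$\dim e(M/J^kM)\geq\dim e(M'/J^kM')+\dim L/I_kL-\kappa.$$
As $\dim L/I_kL$ tends to infinity, (ii) holds.
\end{proof}

\begin{lemma}\label{l.compact}
Let $R$ be tame. Consider the infinite dimensional indecomposable modules with finite top.
\begin{itemize}
\item[(i)] Only countably many of them have a given top.
\item[(ii)] Let $M_1,M_2,\dots$ be such modules, and let $d_1,d_2,\dots$ be dimension vectors. Suppose that $\dv M_k/J^nM_k\geq d_n$ for all $n$ and $k$, with equality for $n\leq k$. Then infinitely many $M_k$ are isomorphic to one another.
\end{itemize}
\end{lemma}
\begin{proof}
In both parts the modules are quotients of a fixed projective module $P_0$ with finite top. The annihilator $I$ of $P_0/J^nP_0$ is open, and $IM=J^nM$ for every quotient $M$ of $P_0$. By Corollary \ref{c.finite}, for each $n$ the truncations $M/J^nM$ fall into finitely many isomorphism classes.

(i) Only countably many simple modules are composition factors of $P_0$. Hence the data
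$$e=e(M),\qquad r_e(M),\qquad n=n(M),\qquad M/J^nM$$
range over a countable set. If $M$ and $M'$ have the same data, then each is a quotient of the other by Lemma \ref{l.det}. So their truncations have equal dimensions, and an epimorphism $M\to M'$ is an isomorphism.

(ii) After passing to a subsequence, we may assume that $M_k/J^nM_k\cong X_n$ for all $k\geq n$. Then $X_{n+1}/J^nX_{n+1}\cong X_n$. The module $M=\varprojlim X_n$ satisfies $M/J^nM\cong X_n$, so $\dv M/J^nM=d_n$. For $k\geq n(M)$ apply Lemma \ref{l.det} to $M'=M_k$. The assumed inequalities exclude its second alternative. They also force the epimorphism $M\to M_k$ to be bijective on all truncations. So $M_k\cong M$.
\end{proof}

\subsection*{The dichotomy}

\begin{lemma}\label{l.wild}
If $C$ is wild, there is a left exact embedding $F$ of $\md\Gamma_3$ into the finitely copresented comodules. It can be chosen so that $X\mapsto F(X)_H$ is an exact embedding for some finite dimensional subcoalgebra $H$, and so that $F(X)$ has a copresentation whose terms depend only on $\dim X$.
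\end{lemma}
\begin{proof}
We prove the dual statement; note that $\Gamma_3\cong\Gamma_3^{\rm op}$. By (F1), some finite dimensional quotient $A=R/I$ admits an exact embedding $G=B\otimes_{\Gamma_3}-$ of $\md\Gamma_3$, where $B$ is a finite dimensional bimodule. Let $e$ be the sum of the $e_i\notin I$. Then $Re/Ie=A$ and $Ie\subseteq Je$. Write $B$ as the cokernel of a bimodule map $(A\otimes\Gamma_3)^b\to(A\otimes\Gamma_3)^a$, and lift this to a bimodule map $(Re\otimes\Gamma_3)^b\to(Re\otimes\Gamma_3)^a$. The functor
$$F(X)=\coker(Re\otimes X^b\to Re\otimes X^a)$$
is right exact, and $F(X)/IF(X)=G(X)$. Since $IF(X)\subseteq JF(X)$, no non-zero summand of $F(X)$ vanishes modulo $I$. So $F$ is an embedding because $G$ is.
\end{proof}

For $p=(p_1,p_2)\in\KK^2$, let $X_p$ be the $\Gamma_3$-module with $\KK$ at both vertices and with arrows acting by $1,p_1,p_2$. These modules are indecomposable and pairwise non-isomorphic. They are the kernels of maps $I_0\to I_1$ between fixed injective modules, with $I_0$ indecomposable, and the maps depend affinely on $p$. So for any left exact $\KK$-linear functor $F$ we have
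\begin{equation}\label{e.family}
F(X_p)=\ker(\phi_p:Y_0\to Y_1),\qquad Y_i=F(I_i),
\end{equation}
with $\phi_p$ affine in $p$.

\begin{theorem}\label{t.main}
For every coalgebra $C$ over an algebraically closed field, exactly one of the following holds.
\begin{itemize}
\item[(T)] Every socle-finite comodule is artinian. For each Loewy vector, all but finitely many indecomposable socle-finite comodules with that Loewy vector lie in finitely many one-parameter families.
\item[(W)] There is a left exact embedding of $\md\Gamma_3$ into the category of socle-finite comodules.
\end{itemize}
Case {\rm(T)} occurs if and only if $C$ is tame. There are then only finitely many infinite dimensional indecomposable socle-finite comodules with a given Loewy vector, and only countably many with a given socle.

Case {\rm(W)} occurs if and only if $C$ is wild. The embedding can then be chosen with finitely copresented values.
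\end{theorem}
\begin{proof}
Let $C$ be tame. Socle-finite comodules are artinian by Theorem \ref{t.art}. The two assertions on infinite dimensional comodules follow from Lemma \ref{l.compact}. The Loewy vector of a finite dimensional comodule determines its dimension vector, so (T) holds. Conversely (T) implies that $C$ is tame, since each dimension vector comes from finitely many Loewy vectors. If $C$ is wild, Lemma \ref{l.wild} gives (W) with finitely copresented values.

By (F1), it remains to show that (W) fails when $C$ is tame. Suppose that $F$ is such an embedding, and put $N_p=F(X_p)$. By \eqref{e.family}, $\soc^nN_p$ is the kernel of $\phi_p$ on the finite dimensional comodule $\soc^nY_0$. So $\dv\soc^nN_p$ takes a componentwise smallest value $d_n$ on a dense open set $U_n\subseteq\KK^2$, and $d_n\leq d_{n+1}$.

If $d_n=d_{n+1}$ for some $n$, then $N_p=\soc^nN_p$ for $p\in U_n\cap U_{n+1}$. These comodules form a two-dimensional algebraic family of pairwise non-isomorphic indecomposables over a finite dimensional subcoalgebra. This contradicts (F3). Otherwise all the $N_p$ are infinite dimensional. Choose distinct points $p(k)\in U_1\cap\dots\cap U_k$. By Lemma \ref{l.compact}(ii), two of the $N_{p(k)}$ are isomorphic, which is again a contradiction.
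\end{proof}

\subsection*{Quasifinite comodules}

\begin{theorem}\label{t.qf}
Let $C$ be tame, and let $\mathcal Q$ be the class of infinite dimensional indecomposable quasifinite comodules.
\begin{itemize}
\item[(i)] For each finite dimensional subcoalgebra $H$, the comodules $M_H$ with $M\in\mathcal Q$ fall into finitely many isomorphism classes in each dimension. If $M,M'\in\mathcal Q$ and $M_H\cong M'_H$ for all such $H$, then $M\cong M'$.
\item[(ii)] Each block of $C$ has at most $2^{\aleph_0}$ isomorphism classes of comodules in $\mathcal Q$.
\item[(iii)] If $\KK$ is uncountable, there is no exact embedding of $\md\Gamma_3$ into the quasifinite comodules.
\end{itemize}
Thus over an uncountable $\KK$, a coalgebra is either tame or admits an exact embedding of $\md\Gamma_3$ into its quasifinite comodules, and not both.
\end{theorem}
\begin{proof}
(i) The first assertion is Corollary \ref{c.finite}. For the second, fix $H$ with $M_H\neq0$. The space $\Hom(M,M')$ is the inverse limit of the finite dimensional spaces $\Hom(M_{H'},M'_{H'})$. Its image in $\Hom(M_H,M'_H)$ therefore equals the image of $\Hom(M_{H'},M'_{H'})$ for some $H'\supseteq H$, and so contains an isomorphism. We obtain $f:M\to M'$, and likewise $g:M'\to M$, such that $gf$ is bijective on $M_H$. The algebra $\End(M)$ is pseudocompact and has no non-trivial idempotents. So it is local, and its radical acts nilpotently on $M_H$. Hence $gf$ is invertible, and $M\cong M'$ because $M'$ is indecomposable.

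(ii) By Lemma \ref{l.top} and its right-hand version, each vertex of the Ext quiver has finite degree, and each $E(i)$ has countable dimension. So a block is the union of a chain $H_1\subseteq H_2\subseteq\cdots$ of finite dimensional subcoalgebras. By (i), $M$ is determined by the sequence $(M_{H_n})_n$, whose terms range over countable sets.

(iii) Let $F$ be such an embedding. Since $C$ is not wild, $F$ sends one of the two simple modules to an infinite dimensional comodule. So all $N_p=F(X_p)$ lie in $\mathcal Q$. They are subcomodules of the indecomposable comodule $Y_0$, and hence belong to one block $\bigcup_nH_n$. By \eqref{e.family}, the $(N_p)_{H_n}$ form an algebraic family over a dense open subset of $\KK^2$. By (i) this family meets finitely many isomorphism classes. Each class is constructible, so one of them contains a dense open set $U_n$. As $\KK$ is uncountable, $\bigcap_nU_n$ contains two points $p\neq p'$. Then $N_p\cong N_{p'}$ by (i), a contradiction.
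\end{proof}

\begin{example}
The cardinalities in the two theorems cannot be lowered. Both coalgebras below are tame, by (F1) and the tameness of string algebras \cite{BR}.

Over $R=\KK[[x,y]]/(xy)$, the modules $R/(x^a)$ with $a\geq1$ are infinite dimensional, indecomposable and pairwise non-isomorphic. Each has one generator and one relation.

Next take the quiver with vertex set $\mathbb Z^2$ and arrows $x:(i,j)\to(i+1,j)$ and $y:(i,j)\to(i,j+1)$. Let $C$ be the subcoalgebra of its path coalgebra spanned by the paths $x^n$ and $y^n$, $n\geq0$. A sequence $(n_k)$ in $\{1,2\}$ defines a staircase which starts at the origin and goes $n_1$ steps right, one step down, $n_2$ steps right, one step down, and so on. Put $\KK$ at its vertices and the identity on its arrows. This gives $2^{\aleph_0}$ indecomposable quasifinite comodules with different supports.
\end{example}

\section{Relation to fc-tame and fc-wild}\label{s.fc}

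We recall the definitions of \cite{Si1}, following \cite[Section 5]{Io}. The \emph{coordinate vector} of a comodule with minimal copresentation $0\to M\to E_0\to E_1$ is the pair $(\dv\soc E_0,\dv\soc E_1)$. A bicomodule is \emph{finitely copresented} if it is the kernel of a $C$-$\KK[t]$-bicomodule map $\psi:E\otimes\KK[t]\to E'\otimes\KK[t]$, with $E,E'$ socle-finite injectives. (Allowing quasifinite injectives, as in \cite{Io}, changes nothing below.)

The coalgebra $C$ is \emph{fc-tame} if for each coordinate vector there are finitely many finitely copresented bicomodules $L$ such that all but finitely many indecomposable finitely copresented comodules with that vector are of the form $L(\lambda)=L\otimes_{\KK[t]}\KK_\lambda$. It is \emph{fc-wild} if there is an exact embedding of $\md\Gamma_3$ into the finitely copresented comodules. Here exactness is taken in the category of all comodules.

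\begin{lemma}\label{l.fibre}
Let $L$ be a finitely copresented bicomodule, and let $H$ be a finite dimensional subcoalgebra. Then $L_H$ is free of finite rank over $\KK[t]$. We have $L_H(\lambda)\subseteq L(\lambda)_H$ for all $\lambda$, with equality for all but finitely many $\lambda$.
\end{lemma}
\begin{proof}
The bicomodule $L_H$ is the kernel of $\psi_H:E_H\otimes\KK[t]\to E'_H\otimes\KK[t]$. Both $L/L_H$ and $(E\otimes\KK[t])/L$ are torsion-free. Hence $L_H(\lambda)\subseteq L(\lambda)_H\subseteq\ker\psi_H(\lambda)$. The outer terms agree whenever $\psi_H(\lambda)$ has the generic rank.
\end{proof}

\begin{theorem}\label{t.fc}
A coalgebra is fc-tame if and only if it is tame and Hom-computable. Every fc-wild coalgebra is wild.
\end{theorem}
\begin{proof}
The last assertion follows from Theorem \ref{t.main}.

Let $C$ be fc-tame. Suppose that it is wild, and take $F$ and $H$ as in Lemma \ref{l.wild}. The $F(X_p)$ have finitely many coordinate vectors. By Lemma \ref{l.fibre}, all but finitely many of the $F(X_p)_H$ lie in finitely many one-parameter families. But they form an algebraic family of pairwise non-isomorphic comodules over $\KK^2$, which contradicts (F3). So $C$ is tame.

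Fix $i,j$, and let $\mathcal K$ be the set of comodules with coordinate vector $(\dv S(i),\dv S(j))$. They are indecomposable proper subcomodules of $E(i)$. So each $M\in\mathcal K$ satisfies
\begin{equation}\label{e.small}
\dim M_H<\dim E(i)_H
\end{equation}
for all sufficiently large finite dimensional $H$. Suppose that one fibre $L(\lambda)$ of a finitely copresented bicomodule satisfies \eqref{e.small}. By Lemma \ref{l.fibre}, the rank of $L_H$ is then less than $\dim E(i)_H$, and all but finitely many fibres satisfy \eqref{e.small} with the same $H$. By fc-tameness, a single $H$ therefore serves all $M\in\mathcal K$, and we may assume $E(i)_H\neq0$. If $\Hom(E(i),E(j))$ were infinite dimensional, some non-zero map $E(i)\to E(j)$ would vanish on $E(i)_H$. Its kernel would belong to $\mathcal K$ and violate \eqref{e.small}. So $C$ is Hom-computable.

Conversely, let $C$ be tame and Hom-computable. Consider the indecomposable modules $M$ whose minimal presentations have fixed terms $P_1,P_0$, and let $e=e(M)$. As $eRe$ is finite dimensional, there is an open ideal $I$ with $eIe=0$. Then $e(M/IM)=eM$ and $M\cong Re\otimes_{eRe}eM$, so $M/IM$ determines $M$. Its dimension is at most $\dim P_0/IP_0$. By Corollary \ref{c.finite}, all but finitely many $M$ satisfy $IM=0$. So all but finitely many of the dual comodules lie in finitely many one-parameter families.

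It remains to see that a bicomodule $L$ which is free of finite rank over $\KK[t]$ is finitely copresented. The coaction embeds $L$ in $E\otimes\KK[t]$ for a socle-finite injective $E$, and the counit splits this embedding over $\KK[t]$. So the cokernel $Q$ is free over $\KK[t]$. If $L$ has Loewy length $\ell$ as a comodule, then $\soc Q$ lies in the image of $\soc^{\ell+1}E\otimes\KK[t]$. Hence $\soc Q$ is finitely generated over $\KK[t]$, and some $\KK[t]$-linear map $Q\to\KK[t]^b$ is injective on it. Together with the coaction, this gives a bicomodule map $Q\to C^b\otimes\KK[t]$ which is injective on $\soc Q$. It remains so after projecting to $E'\otimes\KK[t]$, for a suitable socle-finite summand $E'$ of $C^b$. Thus $Q$ embeds in $E'\otimes\KK[t]$.
\end{proof}

So every tame coalgebra which is not Hom-computable is neither fc-tame nor fc-wild. The simplest example is the coalgebra with dual algebra $\KK[[x]]$. The wild half of Question \ref{q.fc} fails as well.

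\begin{proposition}\label{p.split}
There is a wild Hom-computable coalgebra $C$ over which every short exact sequence of finitely copresented comodules splits. In particular $C$ is not fc-wild. Moreover, every quotient of the left comodule $C$ is quasifinite.
\end{proposition}
\begin{proof}
We construct a $\KK$-category with morphism spaces $R_{ij}$ on a union of vertex sets $V_0\subseteq V_1\subseteq\cdots$. Call a finite set $T$ of vertices \emph{closed} if $i\in T$ and $R_{ij}\neq0$ imply $j\in T$. Put $R_T=\bigoplus_{i,j\in T}R_{ij}$.

Start with two vertices and $R_{V_0}=\Gamma_3$. To obtain $V_{n+1}$, adjoin a vertex $\omega=\omega(T,N)$ for each closed $T\subseteq V_n$ and each isomorphism class of finite dimensional right $R_T$-modules $N$. Put $R_{\omega\omega}=\KK$ and $R_{\omega j}=Ne_j$ for $j\in T$, and let all other new spaces be zero. Composition is given by the module structure of $N$.

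Closed sets remain closed at later stages, and every finite set lies in a closed one. So $R=\varprojlim R_T$ is a basic pseudocompact algebra with $e_iRe_j=R_{ij}$, and each $e_iR$ is finite dimensional. Hence its dual coalgebra $C$ is Hom-computable, and each simple comodule has finite multiplicity as a composition factor of the left comodule $C$. Also $C$ is wild, since $\Gamma_3$ is a quotient of $R$.

Let $0\to Y\to Z\to X\to0$ be an exact sequence of finitely presented modules. Choose a closed set $T$ containing the vertices which occur in their presentations, and put $e=\sum_{i\in T}e_i$. For $M=X,Y,Z$ we have natural isomorphisms $M\cong Re\otimes_{R_T}eM$. Hence $e_\omega M\cong N\otimes_{R_T}eM$ for $\omega=\omega(T,N)$. So the sequence $0\to eY\to eZ\to eX\to0$ remains exact after tensoring with any finite dimensional $N$. Taking $N=(eY)^*$ shows that it splits. Applying $Re\otimes_{R_T}-$ splits the original sequence.

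Finally, an exact embedding would send $X_p$ to the indecomposable middle term of a short exact sequence with non-zero ends. So $C$ is not fc-wild.
\end{proof}

This example shows that, in the fc-dichotomy of \cite{Si1} for Hom-computable coalgebras, exactness cannot be taken in the category of all comodules. It has to be taken in the abelian category of comodules copresented by a fixed socle-finite injective, where cokernels are different; see the comment after \cite[Proposition 5.3]{Io}. A functor exact in that sense is left exact in ours. So Theorem \ref{t.fc} holds under that reading too, and with left exact embeddings fc-wild and wild are equivalent for all coalgebras, by Theorem \ref{t.main}.

\section{Questions}

Theorem \ref{t.main} holds over every algebraically closed field, but our proof of Theorem \ref{t.qf}(iii) intersects countably many open sets. We have not settled the remaining case.

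\begin{question}
Let $\KK$ be countable. Can $\md\Gamma_3$ have an exact embedding into the quasifinite comodules over a tame coalgebra?
\end{question}

A wild coalgebra is fc-wild whenever its finite dimensional comodules are finitely copresented \cite[Proposition 5.6]{Io}. Proposition \ref{p.split} shows that some hypothesis is needed.

\begin{question}
Which wild coalgebras admit an exact embedding of $\md\Gamma_3$ into their finitely copresented comodules?
\end{question}

\end{document}
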